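\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\uqe}{\bar U_q^{\ev}}
\newcommand{\muqe}{\mathcal{U}_q^{\ev}}
\newcommand{\uqzqe}{U_{\mathbb{Z},q}^{\ev}}
\newcommand{\Z}{\mathbb{Z}[q,q^{-1}]}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\SE}{\mathit{SE}}

\begin{document}
\title{A short proof of Suzuki's theorem on the universal $sl_2$ invariant of Brunnian bottom tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
A bottom tangle is Brunnian if deleting any component leaves a trivial tangle.
Suzuki proved that the universal $sl_2$ invariant of such a tangle with $n\geq 3$ components lies in a small subalgebra of $U_h(sl_2)^{\hat\otimes n}$.
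We give a short proof which starts from the definition of the invariant.
A two-coloring of the regions of a diagram shows that each state contributes one even monomial, divided by one $q$-factorial for each crossing.
The theorem follows by distributing these factorials among the strands.

\section{Introduction}
A ribbon Hopf algebra determines a universal invariant of tangles \cite{La,O}, from which the Reshetikhin--Turaev invariants \cite{RT} can be recovered.
It is convenient to evaluate it on \textit{bottom tangles} \cite{H1}, which consist of arcs, each having its two ends side by side on the bottom of a cube.
For $U_h(sl_2)$ and a bottom tangle $T$ with $n$ components, one obtains an element $J_T\in U_h(sl_2)^{\hat\otimes n}$ whose quantum traces are the colored Jones polynomials of the closure of $T$.

Topological conditions on $T$ confine $J_T$ to integral subalgebras.
Habiro \cite{H2} showed this for tangles with zero linking matrix, and Suzuki found smaller subalgebras for ribbon \cite{S1} and boundary \cite{S2} bottom tangles.
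In \cite{S3} she treated \textit{Brunnian} bottom tangles, those whose proper subtangles are all isotopic to $\cap\cdots\cap$ with zero framing.
Her main theorem places $J_T$ in a subalgebra $U_{Br}^{(n)}$ (Theorem \ref{main}).
Its proof analyzes the state sum twice, first for the parity of the powers of $K$ \cite[Proposition 4.2]{S1} and then for the divided powers, and intersects the two resulting integral forms.

In the present paper, we obtain the theorem from a single formula for the contribution of a state (Proposition \ref{mono}).
The only delicate point in the formula is that the powers of $K$ are even.
For this we color the regions of the diagram black and white \textit{according to the state}.
A strand picks up an odd power of $K$ at a crossing exactly when the color on its left changes, and it ends beside the region where it began.
This one observation covers all components and all crossings.
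Besides the isotopy invariance of $J_T$, the only result we quote is Whitney's parity rule for plane curves \cite{W}.

The rest of the paper has four parts.
Sections \ref{alg} and \ref{inv} define the algebras and the invariant.
Section \ref{res} compares the argument with earlier work, states the theorem and derives it from Proposition \ref{mono}.
Section \ref{pf} proves that proposition.

\section{Quantized enveloping algebra $U_h(sl_2)$}\label{alg}
This section fixes the algebraic notation, which agrees with \cite{H2,S3}.

\subsection{The algebra $U_h$}
Put $q=\exp h$ and $K=q^{H/2}$.
The $h$-adically complete $\mathbb{Q}[[h]]$-algebra $U_h=U_h(sl_2)$ has topological generators $H,E,F$ and relations
\begin{align*}
[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=\frac{K-K^{-1}}{q^{1/2}-q^{-1/2}}.
\end{align*}
It is graded by $|E|=1$, $|F|=-1$, $|H|=0$. For homogeneous $x$ we have
\begin{align}\label{comm}
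Hx=x(H+2|x|),\qquad Kx=q^{|x|}xK.
\end{align}
We write $H_j$ and $K_j$ for $H$ and $K$ placed in the $j$th factor of $U_h^{\hat\otimes n}$.
The notation $x\doteq y$ means that $x=\pm q^ay$ for some $a\in\mathbb{Z}$.

\subsection{$\Z$-subalgebras}
For $m\geq0$, put $\{m\}_q!=\prod_{r=1}^m(q^r-1)$ and $[m]_q!=\{m\}_q!/(q-1)^m$, and define
\begin{align*}
e&=(q^{1/2}-q^{-1/2})E, & \tilde E^{(m)}&=(q^{-1/2}E)^m/[m]_q!,\\
f&=(q-1)FK, & \tilde F^{(m)}&=F^mK^m/[m]_q!.
\end{align*}
Since $(FK)^m=q^{-m(m-1)/2}F^mK^m$, we have
\begin{align}\label{div}
e^m/\{m\}_q!=\tilde E^{(m)},\qquad f^m/\{m\}_q!\doteq\tilde F^{(m)}.
\end{align}
Division by $\{m\}_q!$ is unambiguous, because $U_h$ and its completed tensor powers are torsion free.
We use three $\Z$-subalgebras $\uqe\subset\muqe\subset\uqzqe$ of $U_h$, given by their generators:
\begin{align*}
\uqe&=\langle K^{\pm2},\ e,\ f\rangle,\\
\muqe&=\langle K^{\pm2},\ e,\ \tilde F^{(m)}\ (m\geq1)\rangle,\\
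\uqzqe&=\langle K^{\pm2},\ \tilde E^{(m)},\ \tilde F^{(m)}\ (m\geq1)\rangle.
\end{align*}
Their tensor products are taken over $\Z$ and viewed inside $U_h^{\hat\otimes n}$.

\subsection{Completion}
Let $\mathcal{F}_p$ be the two-sided ideal of $(\muqe)^{\otimes n}$ generated by the $n$ elements $1\otimes\cdots\otimes e^p\otimes\cdots\otimes1$.
It is contained in $h^pU_h^{\hat\otimes n}$.
The \textit{closure} of a subalgebra $A\subset(\muqe)^{\otimes n}$ is
\begin{align*}
\{A\}\hat{\ }=\mathrm{Im}\Big(\varprojlim_p A/(A\cap\mathcal{F}_p)\longrightarrow U_h^{\hat\otimes n}\Big).
\end{align*}
Thus a series of elements of $A$ has its sum in $\{A\}\hat{\ }$ if, for each $p$, all but finitely many terms lie in $\mathcal{F}_p$.

\section{Universal $sl_2$ invariant of bottom tangles}\label{inv}
This section describes $J_T$ as a state sum.

\subsection{Bottom tangles and diagrams}
A bottom tangle $T=T_1\cup\cdots\cup T_n$ is framed and oriented.
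Its endpoints lie on a line in the bottom of the cube.
The two endpoints of $T_j$ are adjacent, and $T_j$ runs from the right one to the left one.

Diagrams are drawn in a rectangle, with the blackboard framing and with nondegenerate maxima and minima.
We always assume that \textit{both strands point downward at every crossing}.
This is arranged by rotating each crossing in the plane, which creates no new crossings.
The crossings cut a diagram into \textit{edges}.
We name the four edges at a crossing, which need not be distinct, by the compass points $\NW,\NE,\SW,\SE$.
So one strand runs from $\NW$ to $\SE$, and the other from $\NE$ to $\SW$.

The linking matrix of $T$ is that of its closure.
It is zero if and only if, for all $j\leq k$, the signs of the crossings between the $j$th and $k$th components add up to zero.

\subsection{Universal $R$-matrix}
Put $D=q^{H\otimes H/4}$. The universal $R$-matrix and its inverse are $R^{\pm1}=\sum_{m\geq0}R^{\pm}_m$, where
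\begin{align*}
R_m^+&=q^{m(m-1)/2}D\,(\tilde F^{(m)}K^{-m}\otimes e^m),\\
R_m^-&=(-1)^mD^{-1}(\tilde F^{(m)}\otimes K^{-m}e^m).
\end{align*}

\subsection{The state sum}
Let $\tilde T=\tilde T_1\cup\cdots\cup\tilde T_n$ be a diagram of $T$.
A \textit{state} $s$ assigns an integer $s(c)\geq0$ to each crossing $c$.
Label a crossing $c$ of sign $\pm$ by $R^{\pm}_{s(c)}$, with the first tensor factor on the under strand.
Label each maximum traversed eastward by $K$, and each minimum traversed eastward by $K^{-1}$.
Multiply the labels on $\tilde T_j$, writing those met earlier along $\tilde T_j$ further to the right, and put the product in the $j$th tensor factor.
Call the result $J_{\tilde T,s}\in U_h^{\hat\otimes n}$. The sum
\begin{align*}
J_T=\sum_sJ_{\tilde T,s}
\end{align*}
depends only on the isotopy class of $T$ \cite{O,H1}.
This is the definition of \cite{H2,S3}. The antipode appears there only at crossings with an upward strand, and our diagrams have none.

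By (\ref{div}), a crossing of sign $\epsilon$ with $s(c)=m$ contributes, up to $\doteq$, the scalar $1/\{m\}_q!$ and the labels
\begin{align}\label{table}
\begin{array}{c|cc}
 & \NW\to\SE & \NE\to\SW\\ \hline
\epsilon=+1 & f^mK^{-m}\ \text{(under)} & e^m\ \text{(over)}\\
\epsilon=-1 & K^{-m}e^m\ \text{(over)} & f^m\ \text{(under)}
\end{array}
\end{align}
followed by the two legs of $D^{\epsilon}$ on the outgoing edges $\SE$ and $\SW$.
We call $e^m$ and $f^m$ the two \textit{letters} of the crossing.

\section{Results for the universal $sl_2$ invariant of bottom tangles}\label{res}
This section reviews the earlier proof and then gives the new one.

\subsection{Earlier results}
Suppose that $T$ has zero linking matrix.
Habiro \cite[Theorem 4.1]{H2} proved that $J_T\in\{(\muqe)^{\otimes n}\}\hat{\ }$, using his generators for a category acting on bottom tangles.
Suzuki \cite[Proposition 4.2, Remark 4.7]{S1} proved that each term $J_{\tilde T,s}$ already lies in $(\muqe)^{\otimes n}$.
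She separates the labeled diagram into three auxiliary ones, slides the letters to the ends of their strands, and counts the powers of $K$ that they leave behind.
The count uses a chessboard coloring for each component and a division of the crossings into cases.
Beliakova and Gorsky \cite{BG} later gave a short proof of evenness by means of one-dimensional representations. Their statement is the invariance of the whole sum under sign automorphisms, and does not bound the individual terms.

The proof for Brunnian tangles in \cite{S3} quotes the termwise result, together with a filtered refinement extracted from its proof.
It then goes through the state sum again, using the stability of the integral forms under the antipode, to get a second bound which ignores parity.
Finally it combines the two bounds by an inclusion for intersections of integral forms.

None of these results is used below, and we need neither the antipode nor a basis of any integral form.
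We do keep two ideas of \cite{S3}: the choice of a diagram in which one component takes part in every crossing, and the transfer of a divided power from one strand to the other.
Collecting the factors $D^{\pm1}$ and counting extrema are as in \cite{S1}.
Viewing a state as a flow on the diagram is also familiar (see \cite{GL}), as is passing from labels on edges to labels on regions \cite{KR}.
Our contribution is to use the coloring defined by this flow in place of the sliding and counting, and to read all the required inclusions from one formula.

\subsection{Result for Brunnian bottom tangles}
For $1\leq i\leq n$, put
\begin{align*}
A_i=(\uqe)^{\otimes i-1}\otimes\uqzqe\otimes(\uqe)^{\otimes n-i}.
\end{align*}

\begin{theorem}[{Suzuki \cite[Theorem 4.7]{S3}}]\label{main}
If $T$ is a Brunnian bottom tangle with $n\geq3$ components, then
\begin{align*}
J_T\in U_{Br}^{(n)}:=\bigcap_{i=1}^n\big\{A_i\cap(\muqe)^{\otimes n}\big\}\hat{\ }.
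\end{align*}
\end{theorem}

We deduce the theorem from the following formula, whose proof is in Section \ref{pf}.

\begin{proposition}\label{mono}
Let $\tilde T$ be a diagram of a bottom tangle with zero linking matrix, and let $s$ be a state.
Let $w_j$ be the product of the letters on $\tilde T_j$, with earlier letters further to the right.
Then there are integers $k_1,\ldots,k_n$ such that
\begin{align}\label{formula}
J_{\tilde T,s}\doteq\frac{w_1K^{2k_1}\otimes\cdots\otimes w_nK^{2k_n}}{\prod_c\{s(c)\}_q!},
\end{align}
where $c$ runs over the crossings of $\tilde T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{mono}]
Since $n\geq3$, every subtangle with at most two components is trivial, so the linking matrix of $T$ is zero.
Fix $i$. Isotope $T$ so that the components other than $T_i$ are in the standard position $\cap\cdots\cap$.
This gives a diagram $\tilde T$ in which every crossing involves $\tilde T_i$.

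Each crossing contributes one factorial and two letters to (\ref{formula}).
By (\ref{div}), either letter can absorb the factorial and become a divided power. We make this choice in two ways.
\begin{itemize}
\item[(a)] At each crossing, choose a letter lying on $\tilde T_i$. This shows that $J_{\tilde T,s}\in A_i$.
\item[(b)] At each crossing, choose the letter $f^{s(c)}$. This shows that $J_{\tilde T,s}\in(\muqe)^{\otimes n}$. The letters $e^{s(c)}$ remain, so $J_{\tilde T,s}\in\mathcal{F}_p$ as soon as some $s(c)\geq p$.
\end{itemize}
Only finitely many states have all their values below $p$.
Hence $J_T=\sum_sJ_{\tilde T,s}$ lies in $\{A_i\cap(\muqe)^{\otimes n}\}\hat{\ }$, and this holds for every $i$.
\end{proof}

\begin{remark}
Let $T$ be any bottom tangle with zero linking matrix, and suppose that deleting the components $T_i$, $i\in I$, leaves a trivial tangle.
The same proof gives $J_T\in\{A_I\cap(\muqe)^{\otimes n}\}\hat{\ }$, where $A_I$ has $\uqzqe$ in the factors indexed by $I$ and $\uqe$ in the others.
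The case $I=\{1,\ldots,n\}$ is the result of Habiro recalled above.
\end{remark}

\begin{remark}
Suzuki also derives a divisibility property of the colored Jones polynomials of Brunnian links.
We do not repeat that deduction. The termwise inclusions on which it rests are (a) and (b).
\end{remark}

\section{Proof of Proposition \ref{mono}}\label{pf}
For an edge $x$ of $\tilde T_j$, let $d(x)$ be the total degree of the letters on $\tilde T_j$ which come before $x$.
Call $x$ \textit{odd} if $d(x)$ is odd.
At a crossing with $s(c)=m$ the two letters have degrees $\pm m$, so
\begin{align}\label{flow}
d(\SE)\equiv d(\NW)+m,\qquad d(\SW)\equiv d(\NE)+m\pmod 2.
\end{align}

\medskip
\textbf{Step 1. Move everything except the letters to the right.}
By (\ref{comm}), moving a power of $K$ to the right end of its tensor factor costs only a power of $q$.
Moving a leg of $D^{\pm1}$ there from an edge $x$ replaces its $H$ by $H+2d(x)$.

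Consider a crossing of sign $\epsilon$ with $s(c)=m$.
Let its strand $\NW\to\SE$ belong to $\tilde T_j$ and its strand $\NE\to\SW$ to $\tilde T_k$, where $j=k$ is allowed.
By (\ref{table}), the factor that it sends to the right is
\begin{align}\label{cartan}
q^{\epsilon(H_j+2d(\SE))(H_k+2d(\SW))/4}\,K_j^{-m}
\doteq q^{\epsilon H_jH_k/4}\;K_j^{\epsilon d(\SW)-m}\;K_k^{\epsilon d(\SE)}.
\end{align}
The factors $q^{\epsilon H_jH_k/4}$ of all the crossings multiply to $1$, because the linking matrix is zero.
We thus obtain (\ref{formula}), except that the exponents of the $K_j$ are not yet known to be even.
They come from (\ref{cartan}) and from the extrema. We show that both contributions are even.

\medskip
\textbf{Step 2. The crossings.}
By (\ref{flow}), the exponents of $K_j$ and $K_k$ in (\ref{cartan}) are congruent modulo $2$ to $d(\NE)$ and $d(\SE)$, respectively.
A traveler going from $\NW$ to $\SE$ passes the edge $\NE$ on the left hand, and one going from $\NE$ to $\SW$ passes $\SE$ on the left hand.
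So \textit{a strand receives an odd power of $K$ at a crossing exactly when the edge on its left is odd}.

Again by (\ref{flow}), an even number of the four edges at each crossing are odd.
Since the rectangle is simply connected, a generic loop in its interior therefore crosses odd edges an even number of times.
Hence we can color the regions of the diagram black and white so that the color changes across the odd edges and across no others.

Now walk along $\tilde T_j$ and watch the region on the left.
Its color changes exactly when $\tilde T_j$ receives an odd power of $K$ at a crossing.
The walk starts upward from the right endpoint of $\tilde T_j$ and finishes downward at the left endpoint.
At both moments, the region on the left is the one that touches the bottom between these adjacent endpoints.
The color thus changes an even number of times, and the crossings contribute an even power of $K_j$.

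\medskip
\textbf{Step 3. The extrema.}
Let $\kappa$ be the number of extrema of $\tilde T_j$ traversed eastward. Each contributes $K_j^{\pm1}$.
Close $\tilde T_j$ by an arc $\cup$ below the rectangle.
The tangent of the closed curve points due east exactly $\kappa+1$ times, so its rotation number is congruent to $\kappa+1$ modulo $2$.
By Whitney \cite{W}, the rotation number and the number of double points of a generic closed plane curve have opposite parities.
Here the number of double points is even, since their signs add up to the framing $0$.
Hence $\kappa$ is even, and (\ref{formula}) follows. \qed

\end{document}
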